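\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper, hmargin={3cm,3cm}, centering]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\begin{document}

\title[Total joint ergodicity for two real polynomials]{Total joint ergodicity for two real polynomials: a short proof}
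\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koutsogiannis and Sun determined the pairs of real polynomials vanishing at $0$
whose integer parts are totally jointly ergodic for every totally ergodic
system. We give a short proof of their theorem, which also covers arbitrary
constant terms and so answers one of their questions. The integrals over subtori
and the case analysis of the original proof are replaced by one observation: a
sequence that is equidistributed modulo $1$ cannot stay in an interval of length
less than $1$.
\end{abstract}

\subjclass[2020]{Primary: 37A30; Secondary: 28D05, 11J71, 11L15}
\keywords{multiple ergodic averages, total joint ergodicity, totally ergodic systems, real polynomials, equidistribution}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Total joint ergodicity of polynomial iterates}

By a \emph{system} $(X,\mathcal{B},\mu,T)$ we mean an invertible measure
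preserving transformation $T$ of a standard probability space. It is
\emph{totally ergodic} if $T^m$ is ergodic for each $m\in\N$. This article is
about the averages
\begin{equation}\label{E:avg}
\frac1N\sum_{n=1}^N T^{a_1(n)}f_1\cdot T^{a_2(n)}f_2,\qquad f_1,f_2\in L^\infty(\mu),
\end{equation}
where $Tf:=f\circ T$ and the iterates are integer parts of real polynomials.

\begin{definition*}
Two integer sequences $(a_1(n))_n,(a_2(n))_n$ are \emph{jointly ergodic} for a
system if \eqref{E:avg} tends to $\int f_1\,d\mu\cdot\int f_2\,d\mu$ in
$L^2(\mu)$ for all $f_1,f_2$. They are \emph{totally jointly ergodic} for the
system if $(a_1(Wn+r))_n,(a_2(Wn+r))_n$ are jointly ergodic for it whenever
$W\in\N$ and $r\in\Z$.
\end{definition*}

For weakly mixing systems, joint ergodicity of linear and of polynomial iterates
goes back to Furstenberg \cite{Fu} and Bergelson \cite{Be} respectively. For
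totally ergodic systems, Furstenberg and Weiss \cite{FW} treated the pair
$n,n^2$, and Frantzikinakis and Kra \cite{FK} treated all rationally independent
integer polynomials.\footnote{An \emph{integer polynomial} is a polynomial that
maps $\Z$ into $\Z$. Its coefficients are necessarily rational.} Karageorgos and
Koutsogiannis \cite{KK} showed that ergodicity is enough for integer parts of
strongly independent real polynomials. Frantzikinakis \cite{F2} then found a
general criterion that recovers these results. For later developments, see
\cite{DKKST} and the survey \cite{Ku}.

\begin{definition*}
Polynomials $p_1,p_2\in\R[x]$ are \emph{$\R\setminus\Q_\ast$-independent} if
$c_1p_1+c_2p_2\notin\Q[x]+\R$ for every $(c_1,c_2)\neq(0,0)$ each of whose
coordinates is zero or irrational.
\end{definition*}

Koutsogiannis and Sun discovered that, in totally ergodic systems, this
condition accounts for total joint ergodicity up to one exceptional family. The
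following is the main theorem of their article.

\begin{mainthm}[{\cite[Theorem~B]{KS}}]\label{T:A}
Let $p_1,p_2\in\R[x]$ satisfy $p_1(0)=p_2(0)=0$. The sequences
$([p_1(n)])_n,([p_2(n)])_n$ are totally jointly ergodic for every totally
ergodic system if, and only if, one of the following holds:
\begin{itemize}
\item[(i)] $p_1,p_2$ are $\R\setminus\Q_\ast$-independent;
\item[(ii)] $p_1=f+cg$ and $p_2=u(f+(c+1)g)$, where $c\in\R\setminus\Q$,
$u=\pm1$, $g\not\equiv0$ is an integer polynomial, $f\in\Q[x]$ is not a rational
multiple of $g$, and $f(0)=g(0)=0$.
\end{itemize}
\end{mainthm}

The proof in \cite{KS}, which is the only one we are aware of, reduces to a
special class of pairs and identifies the subtori of $\T^2$ and $\T^3$ on which
the associated orbits equidistribute. It then evaluates integrals of
exponentials over these subtori and concludes by a case analysis. The argument
below needs none of these steps. It also makes no use of the assumption
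$p_1(0)=p_2(0)=0$, so we prove the following more general statement.

\begin{mainthm}\label{T:B}
Let $p_1,p_2\in\R[x]$. The sequences $([p_1(n)])_n,([p_2(n)])_n$ are totally
jointly ergodic for every totally ergodic system if, and only if, one of the
following holds:
\begin{itemize}
\item[(i)] $p_1,p_2$ are $\R\setminus\Q_\ast$-independent;
\item[(ii)] $p_1=f+cg+a$ and $p_2=u(p_1+g)$, where $a\in\R$,
$c\in\R\setminus\Q$, $u=\pm1$, $g$ is an integer polynomial, $f\in\Q[x]$, and
$1,f,g$ are linearly independent over $\Q$.
\end{itemize}
\end{mainthm}

Theorem~\ref{T:A} is the case $p_1(0)=p_2(0)=0$. Indeed, condition (ii) of
Theorem~\ref{T:B} then forces $g(0)=0$ and $a=-f(0)$, and we may absorb $a$ into
$f$. When $f(0)=g(0)=0$, linear independence of $1,f,g$ says exactly that
$g\not\equiv0$ and $f$ is not a rational multiple of $g$.

\subsection{Questions and problems}

Question~2 of \cite{KS} asks whether constant terms can be allowed in
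Theorem~\ref{T:A}, and Theorem~\ref{T:B} answers it. Question~3 of \cite{KS}
asks whether the conditions of Theorem~\ref{T:A} also characterize joint
ergodicity for all totally ergodic systems. Proposition~\ref{P:example} shows
that they do not. We do not address the classification for three or more
polynomials \cite[Problem~1]{KS}.

\subsection{Strategy and organization of the paper}

The harder half of the theorem is the necessity of (i) or (ii). Consider a
relation $t_1p_1+t_2p_2\in\Q[x]+\R$ for which the rotation by $(t_1,t_2)$ is
non-trivial and totally ergodic on its orbit closure. Total joint ergodicity
makes $t_1\{p_1(n)\}+t_2\{p_2(n)\}$ equidistributed modulo $1$ along suitable
progressions. This sequence stays in an interval of length $|t_1|+|t_2|$, so
\begin{equation}\label{E:norm}
|t_1|+|t_2|\geq1.
\end{equation}
We show that if (i) fails, then such relations are dense in a line
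$b_1t_1+b_2t_2=1$ with $b_1,b_2$ nonzero integers. Inequality \eqref{E:norm}
gives $|b_1|=|b_2|=1$, and its equality case shows that one of $p_2\pm p_1$ is
an integer polynomial. Condition (ii) follows.

The necessity proof relies only on Weyl's equidistribution theorem. Sufficiency
contains the theorem of Furstenberg and Weiss, so it needs some ergodic input.
We use the same input as \cite{KS}: Frantzikinakis' criterion and the seminorm
estimates for real polynomials. No result of \cite{KS} is assumed, but we borrow
some of its ideas. Our sufficiency proof follows the scheme of
\cite[Lemma~6.2]{F2} and \cite[Proposition~2.8 and Section~6]{KS}, and the
product integral \eqref{E:product} appears in \cite[Proposition~3.2]{KS}.
Testing on rotations, and shrinking a relation to make rounding errors small,
are standard devices. What is new is the use of \eqref{E:norm} along a whole
line of relations, together with its equality case.

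Section~\ref{S:background} collects the background, Section~\ref{S:relations}
establishes \eqref{E:norm}, and Section~\ref{S:proof} proves Theorem~\ref{T:B}.
The example in Section~\ref{S:appendix} is not needed for the proof.

\subsection*{Notation}
We write $\N=\{1,2,\ldots\}$, $\Q_\ast=\Q\setminus\{0\}$, $\T=\R/\Z$,
$e(y)=e^{2\pi iy}$ and $\CR=\Q[x]+\R$. The integer part $[\cdot]$ and the
fractional part $\{\cdot\}$ act on vectors coordinatewise. We put $p=(p_1,p_2)$,
so that, for example, $t\cdot[p(n)]=t_1[p_1(n)]+t_2[p_2(n)]$. A sequence
$(z(n))_n$ has \emph{mean zero} if $\frac1N\sum_{n=1}^Nz(n)\to0$.

\section{Equidistribution and Frantzikinakis' criterion}\label{S:background}

\subsection{Equidistribution of polynomials}

If $h\in\CR$, then $h(n)$ is periodic modulo $1$. For $W\in\N$ and $r\in\Z$, we
have $h\in\CR$ if, and only if, $h(Wx+r)\in\CR$.

\begin{theorem}[Weyl, \cite{W}]\label{T:Weyl}
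Let $h=(h_1,\ldots,h_d)\in\R[x]^d$. If $k\cdot h\notin\CR$ for all nonzero
$k\in\Z^d$, then $(\{h(n)\})_n$ is equidistributed in $[0,1)^d$. In particular,
$(e(h(n)))_n$ has mean zero for every $h\in\R[x]\setminus\CR$.
\end{theorem}

The next lemma removes integer parts from exponential sums.

\begin{lemma}\label{L:floor}
Let $h=(h_1,h_2)\in\R[x]^2$ and $t\in\R^2$. If $(e((t+k)\cdot h(n)))_n$ has mean
zero for every $k\in\Z^2$, then so does $(e(t\cdot[h(n)]))_n$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$, choose continuous $\phi_1,\phi_2\colon\T\to\C$ with
$|\phi_i|\leq1$ and $\phi_i(y)=e(-t_iy)$ for $0\leq y\leq1-\varepsilon$.
Approximating them uniformly by trigonometric polynomials, we see that
\[
e(t\cdot h(n))\,\phi_1(h_1(n))\,\phi_2(h_2(n))
\]
has mean zero. This sequence equals $e(t\cdot[h(n)])$ unless
$\{h_i(n)\}>1-\varepsilon$ for some $i$. Each $(\{h_i(n)\})_n$ is
equidistributed or periodic, so for small $\varepsilon$ the exceptional $n$ have
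upper density at most $2\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Frantzikinakis' criterion}

For an ergodic system, $\Spec(T)$ is the set of $\theta\in[0,1)$ such that
$e(\theta)$ is an eigenvalue of $T$, and $\nnorm{\cdot}_s$ denotes the
Gowers--Host--Kra seminorm of degree $s$ from \cite{HK}. Following \cite{F2},
call $(a_1(n))_n,(a_2(n))_n$ \emph{good for seminorm estimates} for the system
if there is $s\in\N$ such that \eqref{E:avg} tends to $0$ in $L^2(\mu)$ whenever
$\nnorm{f_2}_s=0$, and also whenever $\nnorm{f_1}_s=0$ and $f_2$ is an
eigenfunction of modulus $1$.

\begin{theorem}[{\cite[Theorem~1.1]{F2}}]\label{T:F}
Two integer sequences $(a_1(n))_n,(a_2(n))_n$ are jointly ergodic for an ergodic
system if, and only if, they are good for seminorm estimates for it and
$(e(t_1a_1(n)+t_2a_2(n)))_n$ has mean zero for all $t_1,t_2\in\Spec(T)$ that are
not both $0$.
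\end{theorem}

The following is the polynomial case of \cite[Proposition~6.5]{F2}; see also
\cite[Lemma~4.7]{F1}.

\begin{proposition}\label{P:seminorm}
If $p_1,p_2\in\R[x]$ and $p_1$, $p_2$, $p_1-p_2$ are non-constant, then
$([p_1(n)])_n$, $([p_2(n)])_n$ are good for seminorm estimates for every ergodic
system.
\end{proposition}

\begin{definition*}
A vector $t\in\R^2\setminus\Z^2$ is \emph{admissible} if, for every $k\in\Z^2$,
the number $k\cdot t$ is an integer or is irrational.
\end{definition*}

Note that an admissible vector has an irrational coordinate. For a totally
ergodic system, $\Spec(T)$ is a group modulo $1$ with no nonzero rational
element, so every nonzero $t\in\Spec(T)^2$ is admissible. The two results above
therefore give the following.

\begin{corollary}\label{C:criterion}
Suppose that $p_1$, $p_2$, $p_1-p_2$ are non-constant and that
$(e(t\cdot[p(n)]))_n$ has mean zero for every admissible $t$. Then
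$([p_1(n)])_n,([p_2(n)])_n$ are jointly ergodic for every totally ergodic
system.
\end{corollary}

\section{The size of a relation}\label{S:relations}

In this section we assume that $([p_1(n)])_n,([p_2(n)])_n$ are totally jointly
ergodic for every totally ergodic system. The \emph{relations} between $p_1$ and
$p_2$ form the $\Q$-vector space
\[
L:=\{t\in\R^2:\ t\cdot p\in\CR\}.
\]

\begin{lemma}\label{L:key}
Let $t\in L$ be admissible, let $W\in\N$ be a period of $t\cdot p(n)$ modulo
$1$, and let $r\in\Z$. Then $(t\cdot\{p(Wn+r)\})_n$ is equidistributed modulo
$1$. In particular, $|t_1|+|t_2|\geq1$.
\end{lemma}

\begin{proof}
Let $X$ be the closure of $\Z t$ in $\T^2$, with its Haar measure, and let
$Ty=y+t$. The characters of $X$ are the functions $e(k\cdot y)$, $k\in\Z^2$. If
one of them is invariant under $T^m$, $m\in\N$, then $k\cdot t$ is rational. It
is then an integer, so the character is trivial on $X$. Hence $T$ is totally
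ergodic.

Fix a nonzero $j\in\Z$ and let $f_i(y)=e(jy_i)$. Some $t_i$ is irrational, and
the corresponding $f_i$ has integral $0$. Since
\[
T^{[p_1(n)]}f_1\cdot T^{[p_2(n)]}f_2=e(jt\cdot[p(n)])\,f_1f_2,
\]
the sequence $(e(jt\cdot[p(Wn+r)]))_n$ has mean zero. By Weyl's criterion,
$(t\cdot[p(Wn+r)])_n$ is equidistributed modulo $1$. The same holds for
$t\cdot\{p\}=t\cdot p-t\cdot[p]$ along $Wn+r$, because $t\cdot p$ is constant
modulo $1$ there. Finally, $t\cdot\{p(n)\}$ always lies in the interval
\[
I_t:=\{t\cdot y:\ y\in[0,1]^2\},
\]
whose length $|t_1|+|t_2|$ must therefore be at least $1$.
\end{proof}

\begin{corollary}\label{C:shrink}
For every nonzero $t\in L$ there is $k\in\Q^2$ with $k\cdot t=1$. In particular,
$L$ contains no irrational multiple of a nonzero vector of $\Q^2$.
\end{corollary}

\begin{proof}
Otherwise $\Q t_1+\Q t_2$ contains no nonzero rational number. Then $t/m\in L$
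is admissible for every $m\in\N$, which contradicts Lemma~\ref{L:key} once
$m>|t_1|+|t_2|$.
\end{proof}

\section{Proof of Theorem~\ref{T:B}}\label{S:proof}

\subsection{Necessity}

Assume total joint ergodicity for every totally ergodic system, and suppose that
(i) fails. We prove (ii).

There is a nonzero $\xi\in L$ each of whose coordinates is zero or irrational.
By Corollary~\ref{C:shrink}, after multiplying $\xi$ by a nonzero rational
number, we have
\[
b_1\xi_1+b_2\xi_2=1
\]
for some coprime integers $b_1,b_2$. Neither summand vanishes, as otherwise a
coordinate of $\xi$ would lie in $\Q_\ast$. So $b_1,b_2\neq0$ and $\xi_1,\xi_2$
are irrational. Put
\[
b:=(b_1,b_2),\qquad v:=(-b_2,b_1),\qquad \Lambda:=\{t\in\R^2:\ b\cdot t=1\}.
\]
As $b_1,b_2$ are coprime, the line $\Lambda$ contains some $w\in\Z^2$. Every
point of $\Lambda\setminus\Q^2$ has the form $w+\gamma v$ with $\gamma$
irrational, and is therefore admissible. This applies in particular to all
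points of $\xi+\Q v$.

\medskip

\noindent\textbf{Step 1. $v\in L$.}
First, $L$ contains a nonzero $z\in\Q^2$. If it did not, then by
Theorem~\ref{T:Weyl} we would have, for every $W\in\N$,
\begin{equation}\label{E:product}
\lim_{N\to\infty}\frac1N\sum_{n=1}^Ne(\xi\cdot\{p(Wn)\})
=\int_0^1e(\xi_1y)\,dy\int_0^1e(\xi_2y)\,dy.
\end{equation}
Both integrals are nonzero because $\xi_1,\xi_2$ are irrational, and this
contradicts Lemma~\ref{L:key}.

If $b\cdot z\neq0$, then $\xi-z/(b\cdot z)$ belongs to $L\setminus\Q^2$ and is
orthogonal to $b$. It is thus an irrational multiple of $v$, contrary to
Corollary~\ref{C:shrink}. So $b\cdot z=0$, and $v\in\Q z\subseteq L$.

\medskip

\noindent\textbf{Step 2. $|b_1|=|b_2|=1$.}
By Step~1, the dense subset $\xi+\Q v$ of $\Lambda$ consists of admissible
elements of $L$. By Lemma~\ref{L:key} and continuity, $|t_1|+|t_2|\geq1$ on all
of $\Lambda$. Since $(1/b_1,0)$ and $(0,1/b_2)$ lie on $\Lambda$, the claim
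follows.

Changing the signs of both $b$ and $\xi$ if necessary, we may write $b=(1,u)$
with $u=\pm1$. Set $g:=up_2-p_1=u(v\cdot p)$. Then $g\in\CR$ and
$p_2=u(p_1+g)$.

\medskip

\noindent\textbf{Step 3. $g$ is an integer polynomial.}
Choose $t\in\xi+\Q v$ on the open segment of $\Lambda$ joining $(1,0)$ to
$(0,u)$. Then $t_1,t_2\neq0$ and $I_t$ has length exactly $1$. Fix $r\in\Z$, and
let $W$ be a common period of $t\cdot p(n)$ and $g(n)$ modulo $1$. By
Lemma~\ref{L:key}, the numbers $t\cdot\{p(Wn+r)\}$ are dense in $I_t$. So there
are $n_j\equiv r\pmod W$ with
\[
t\cdot\{p(n_j)\}\longrightarrow\min I_t.
\]
As $t_1,t_2\neq0$, the function $y\mapsto t\cdot y$ attains its minimum on
$[0,1]^2$ at only one point, which is a vertex. Hence $\{p(n_j)\}$ converges to
that vertex, that is, $p_1(n_j)$ and $p_2(n_j)$ both tend to $0$ modulo $1$.
Therefore $g(r)\equiv g(n_j)\to0$ modulo $1$, which means that $g(r)\in\Z$.

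\medskip

\noindent\textbf{Step 4. Condition (ii) holds.}
Since $\xi_1+u\xi_2=1$, we have $p_1+u\xi_2g=\xi\cdot p\in\CR$. Thus
$p_1=f+cg+a$ for some $f\in\Q[x]$ and $a\in\R$, where $c:=-u\xi_2$ is
irrational. If $g$ were constant, then $\sqrt2\,v$ would lie in $L$. If
$f-\rho g$ were constant for some $\rho\in\Q$, then $p_1-(\rho+c)g$ would be
constant, and $(\rho+c)^{-1}(1,0)$ would lie in $L$. Corollary~\ref{C:shrink}
excludes both, so $1,f,g$ are linearly independent over $\Q$. \qed

\subsection{Sufficiency}

Conditions (i) and (ii) are both preserved by the substitution $x\mapsto Wx+r$.
It is therefore enough to verify the hypotheses of
Corollary~\ref{C:criterion}. Let $t$ be admissible. Subtracting an integer
vector from $t$, we may assume that each $t_i$ is zero or irrational.

\medskip

\noindent\textbf{Condition (i) holds.}
None of $\sqrt2\,p_1$, $\sqrt2\,p_2$, $\sqrt2\,(p_1-p_2)$ lies in $\CR$, so
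$p_1$, $p_2$, $p_1-p_2$ are non-constant. Put $h_i=p_i$ if $t_i\neq0$, and
$h_i=0$ otherwise. For each $k\in\Z^2$, the polynomial $(t+k)\cdot h$ is a
non-trivial combination of $p_1,p_2$ with zero or irrational coefficients, so it
is not in $\CR$. By Theorem~\ref{T:Weyl} and Lemma~\ref{L:floor}, the sequence
$e(t\cdot[p(n)])=e(t\cdot[h(n)])$ has mean zero.

\medskip

\noindent\textbf{Condition (ii) holds.}
Since $1,f,g$ are linearly independent, the coefficients of $f$ and $g$ in some
two positive degrees form an invertible rational $2\times2$ matrix. It follows
that, for $\alpha,\beta\in\R$,
\begin{equation}\label{E:cramer}
\alpha f+\beta g\in\CR\quad\Longrightarrow\quad\alpha,\beta\in\Q.
\end{equation}
In particular $p_1,p_2\notin\CR$. Also $p_1-p_2$ is non-constant, as it equals
$-g$ or $2p_1+g$. By admissibility, $s:=t_1+ut_2$ is irrational or an integer.

Suppose that $s$ is irrational. For $k\in\Z^2$, the polynomial $(t+k)\cdot p$
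has the form $(s+k_1+uk_2)f+\beta g$ up to an additive constant, so it is not in
$\CR$ by \eqref{E:cramer}. Theorem~\ref{T:Weyl} and Lemma~\ref{L:floor} show
that $e(t\cdot[p(n)])$ has mean zero.

Suppose that $s\in\Z$. Then $t_2$ is irrational, since $t\notin\Z^2$. As
$p_1\notin\CR$, the integers $n$ with $p_1(n)\notin\Z$ have density $1$, and for
these $n$ we have, modulo $1$,
\[
t\cdot[p(n)]\equiv t_2\big([p_2(n)]-u[p_1(n)]\big)
=t_2\Big(ug(n)+\frac{u-1}2\Big).
\]
Since $t_2g\notin\CR$, Theorem~\ref{T:Weyl} again gives mean zero. This
completes the proof of Theorem~\ref{T:B}, and with it that of
Theorem~\ref{T:A}. \qed

\section{Appendix: Joint ergodicity without total joint ergodicity}\label{S:appendix}

\begin{proposition}\label{P:example}
Let $c$ be irrational, and let
\[
p_1(x)=\frac x4+\frac{cx^2}2,\qquad p_2(x)=p_1(x)+\frac{x^2}2.
\]
Then $([p_1(n)])_n,([p_2(n)])_n$ are jointly ergodic for every totally ergodic
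system, but they are not totally jointly ergodic for some totally ergodic
system.
\end{proposition}

\begin{proof}
We have $(1+c)p_1-cp_2=x/4$, and neither of $p_2\pm p_1$ is an integer
polynomial. So both conditions of Theorem~\ref{T:B} fail, which proves the
second assertion.

For the first we use Corollary~\ref{C:criterion}. Let $t$ be admissible. If
$t_1+t_2$ is irrational, then so is the linear coefficient of $(t+k)\cdot p$ for
every $k\in\Z^2$, and Theorem~\ref{T:Weyl} and Lemma~\ref{L:floor} apply.
Otherwise $t_1+t_2\in\Z$, the number $t_2$ is irrational, and the sequence to be
averaged is $e(t_2([p_2(n)]-[p_1(n)]))$. Along the even integers it equals
$e(t_2n^2/2)$, which has mean zero.

For odd $n$, the number $q(n):=(n^2-1)/2$ is an integer, and
$[p_2(n)]-[p_1(n)]-q(n)$ is $0$ or $1$ according as $[2p_1(n)]$ is even or odd.
So the sequence equals
\[
\frac{1+e(t_2)}2\,e(t_2q(n))+\frac{1-e(t_2)}2\,e\Big(t_2[q(n)]+\frac12[2p_1(n)]\Big).
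\]
The first term has mean zero along the odd integers. For the second, apply
Lemma~\ref{L:floor} to $q(2x+1)$ and $2p_1(2x+1)$. It then suffices to show that
$z(n):=e(jn/4+\beta n^2)$ has mean zero along the odd integers, for every odd
$j$ and real $\beta$. If $\beta$ is irrational, this follows from
Theorem~\ref{T:Weyl}. If $\beta$ is rational, then $z$ is periodic and
$z(-n)=-z(n)$ for odd $n$, so its sum over the odd residues modulo an even
period vanishes.
\end{proof}

\end{document}
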